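# Integral and Koszul Leray models for Orlik–Solomon algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bibby, Denham and Feichtner proved that the Leray model of a matroid is quasi-isomorphic over ℚ to its Orlik–Solomon algebra. We prove this over ℤ for every partial building set. We then show that the model is a Koszul algebra over every field, for the maximal building set of any matroid and for every flag building set of a supersolvable matroid. So every Orlik–Solomon algebra, quadratic or not, has a finite-dimensional Koszul model. We also determine exactly which unimodular fans satisfy the quasi-isomorphism theorem on all their stars.

## 1. Statements

Algebras are graded-commutative, and odd generators square to zero. Generators $e$ have degree 1, generators $x$ have degree 2, and all generators have *weight* 1. An algebra over a field $k$ is *Koszul* if $\operatorname{Tor}_i(k,k)$ has weight $i$ for all $i$.

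### The model of a partial building set

Let $M$ be a simple matroid of rank at least 2 on $E$. Put
$$OS(M)=\Lambda_{\mathbb Z}(a_i:i\in E)/(\partial a_C: C\text{ a circuit}),\qquad \partial a_i=1 .$$
The projective algebra $\overline{OS}(M)=\ker\partial=\operatorname{im}\partial$ is generated by the differences $a_i-a_j$.

A *building set* $\mathcal G$ is a set of nonempty flats that contains all connected flats and the join of any two intersecting members. The maximal members $X_j$ of $\mathcal G$ inside a flat $X$ are its *factors*, and $M|X=\bigoplus M|X_j$.

A *partial building set* $\mathcal H\subseteq\mathcal G$ consists of the atoms and an upward-closed set $\mathcal H^\circ\subseteq \mathcal G$ of non-atoms. We assume $E\in\mathcal H$. A subset of $\mathcal H$ is *nested* if none of its antichains of size at least 2 has its join in $\mathcal H$.

Let $\hat B(M,\mathcal H)$ be the quotient of $\mathbb Z[e_g,x_g:g\in\mathcal H]$, with $de_g=x_g$, by

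- the monomials with non-nested support;
- $\partial e_C$, for each nested circuit $C$ of $M$;
- $\sum_{g\ni i}x_g$, for each $i\in E$.

The *Leray model* $B(M,\mathcal H)$ is the subalgebra on all generators except $e_E$. Since $E$ is a cone point of the nested set complex, $\hat B=B\oplus e_EB$. Over ℚ these are the algebras of [BDF].

### The model of a fan

Let $\Sigma$ be a unimodular fan in $N_{\mathbb R}$ with primitive ray generators $u_v$. We identify a cone with its set of rays. Let $\Omega$ be $k[e_v,x_v]$, with $de_v=x_v$, modulo the monomials whose support is not a cone. For $m\in N^\vee$ put
$$\theta_m=\sum_v m(u_v)x_v,\qquad \eta_m=\sum_v m(u_v)e_v,\qquad B(\Sigma)=\Omega/(\theta_m:m\in N^\vee).$$
The $x_v$ generate the Chow ring $A(\Sigma)\subseteq B(\Sigma)$.

Let $\Lambda=\Lambda(N^\vee\otimes k)$. Let $I_\sigma\subseteq\Lambda$ be the ideal of forms vanishing on the $k$-span of every cone containing $\sigma$. Put $\mathbf F(\sigma)=\Lambda/I_\sigma$ and $\mathbf F(\Sigma)=\mathbf F(\emptyset)$. Then $m\mapsto\eta_m$ induces a dg algebra map
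$$\eta:(\mathbf F(\Sigma),0)\to B(\Sigma).$$

The Bergman fan $\operatorname{trop}(M)\subseteq\mathbb R^E/\mathbb R\mathbf 1$ consists of the vectors whose upper level sets are flats. If $|\Sigma|=\operatorname{trop}(M)$, then $\mathbf F(\Sigma)=\overline{OS}(M)\otimes k$ (Lemma 7).

A building set $\mathcal G\ni E$ defines a unimodular fan $\Sigma_{\mathcal G}$ on $\operatorname{trop}(M)$ [FY, FS]. Its rays are the indicator vectors of the members of $\mathcal G\setminus\{E\}$, and its cones are the nested sets. Eliminating $x_E$ gives $B(M,\mathcal G)\otimes k=B(\Sigma_{\mathcal G})$. The maximal building set gives the *fine fan*, whose cones are the chains of flats.

### Previous results

Bibby, Denham and Feichtner [BDF, Theorem 5.5.1] proved that $a_i\mapsto\sum_{g\ni i}e_g$ gives rational quasi-isomorphisms $OS\to\hat B$ and $\overline{OS}\to B$.

Pagaria and Pezzoli [PP] extended the case of full building sets to polymatroids, over ℚ. Amini and Piquerez [AP1] proved the corresponding rational exact sequence for all homologically smooth fans, and [AP2] contains related integral results. Coron [C1] interpreted the theorem as Koszul duality of operads, which is a different property from Koszulness of the algebra $B$.

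I know of no earlier Koszulness theorem for $B$. Its subalgebra $A$ is known to be Koszul for $\overline{\mathcal M}_{0,n}$ (Dotsenko [D]), for maximal building sets and augmented Chow rings (Mastroeni–McCullough [MM]), and for supersolvable built lattices (Coron [C2]). The last class requires the building set to be compatible with a modular chain. Coron, Ferroni and Li [CFL] conjecture that $A$ is Koszul for every flag building set; see [X] for a recent account.

### New results

**Theorem 1.** For every partial building set, $\hat B(M,\mathcal H)$ is a free abelian group, and the dg algebra maps
$$OS(M)\to\hat B(M,\mathcal H),\qquad \overline{OS}(M)\to B(M,\mathcal H)$$
are chain homotopy equivalences over ℤ. Hence they are quasi-isomorphisms over every commutative ring.

The next theorem is the main one. A fan is *flag* if its minimal non-cones have two elements.

**Theorem 2.** Let $k$ be any field and $\Sigma$ a unimodular fan with support $\operatorname{trop}(M)$. Then $\eta:\overline{OS}(M)\otimes k\to B(\Sigma)$ is a quasi-isomorphism. Suppose further that

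1. $M$ is arbitrary and $\Sigma$ refines the fine fan, or
2. $M$ is supersolvable and $\Sigma$ is arbitrary.

Then
$$B(\Sigma)\text{ is Koszul}\iff B(\Sigma)\text{ is quadratic}\iff\Sigma\text{ is flag}.$$

In particular, the Leray model of every matroid with its maximal building set is Koszul. So is the Morgan model of $\mathcal M_{0,n}\subset\overline{\mathcal M}_{0,n}$. Section 6 shows that flagness alone does not suffice without hypothesis 1 or 2.

For a general fan, let $\Sigma_\sigma=\{\tau:\tau\cup\sigma\in\Sigma\}$ be the closed star of $\sigma$, so that $\Sigma_\emptyset=\Sigma$. Let $H_c^{p,q}(\sigma)$ be the $q$-th cohomology of the complex with terms
$$\bigoplus_{\tau\supseteq\sigma,\ |\tau|=q}\mathbf F^p(\tau)$$
and the simplicial coboundary. This is the compactly supported tropical cohomology of the open star.

**Theorem 3.** For any unimodular fan $\Sigma$ and any field, the following are equivalent.

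- (a) $\eta:\mathbf F(\Sigma_\sigma)\to B(\Sigma_\sigma)$ is a quasi-isomorphism for every $\sigma\in\Sigma$.
- (b) $H_c^{p,q}(\sigma)=0$ for every $\sigma\in\Sigma$ and all $q<p$.

These conditions depend only on $|\Sigma|$. When they hold, the barycentric subdivision of $\Sigma$ and all its flag unimodular refinements have Koszul Leray models.

In characteristic zero the proof applies unchanged to simplicial rational fans.

Condition (b) is strictly weaker than the homological smoothness assumed in [AP1], which forces $H^{p,q}_c(\sigma)=0$ for all $q\ne\dim\Sigma$. It requires neither balancing nor Poincaré duality. For example, it holds for every one-dimensional fan, and hence for products of such fans. For a pure fan of full dimension it is Reisner's Cohen–Macaulay criterion.

## 2. Proof of Theorem 1

We use one result of [BDF], namely Corollary 5.3.2. Order $E$. Then $\hat B\otimes\mathbb Q$ has a basis consisting of the monomials such that

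- the support $U$ is nested;
- the $e$-part contains no broken circuit;
- for each $g\in U$, the exponent of $x_g$ is less than $\operatorname{rk}g-\operatorname{rk}\bigvee U_{<g}$.

Following Yuzvinsky and [PP], make the unitriangular change of variables
$$t_g=\sum_{h\ge g}e_h,\qquad c_g=\sum_{h\ge g}x_h,\qquad dt_g=c_g .$$
The *flat* of a monomial in these variables is the join of its indices. If $y$ is one of these variables, $y^g$ denotes the variable of the same kind with index $g$.

For full building sets, relation (1) below is in [PP, Theorem 2.9].

**Lemma 4.** In $\hat B$ we have $\partial t_C=0$ for every circuit $C$. If $g\in\mathcal H$ and $\mu=y_1\cdots y_n$ is a monomial with flat $Y$ whose indices are all strictly below $g$, then
$$c_g^{\operatorname{rk}g-\operatorname{rk}Y}\prod_{i}(y_i-y_i^g)=0.\tag{1}$$

*Proof.* We first show:

(†) If $U$ is nested, $g\in\mathcal H^\circ$ and $g\le\bigvee U$, then some member of $U$ contains $g$.

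The factor $X$ of $\bigvee U$ containing $g$ lies in $\mathcal H^\circ$. It is the join of the members of $U$ inside it. Nestedness therefore forces $X\in U$, which proves (†).

For an atom $g$, (1) is the defining relation $c_g=0$. Let $g\in\mathcal H^\circ$. Since $c_g=-(c_i-c_g)$ for every atom $i$, we may adjoin atoms to $\mu$ and assume $Y=g$. Expand the product in the variables $e,x$. The support of each term has join at least $g$, but has no member containing $g$. By (†), each term vanishes.

Now let $X\in\mathcal G$ be the closure of a circuit $C$, and put $t_X=\sum_{h\ge X}e_h$. Since $\partial t_C$ is a product of differences,
$$\partial t_C=\sum_{i\in C}\pm\prod_{j\in C\setminus i}(t_j-t_X).$$
If $X\in\mathcal H$, each product vanishes by (1).

Otherwise, expand in the $e_h$. The support of each term has join at least $X$ and no member containing $X$. If it contains some $h\in\mathcal H^\circ$, then $h$ meets $X$, so $h\vee X\in\mathcal H^\circ$ and the term vanishes by (†). What remains is $\partial e_C$. No member of $\mathcal H^\circ$ lies in $X$, so $C$ is nested and $\partial e_C=0$. ∎

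Use a lexicographic order in which variables indexed by flats of smaller rank are larger, and $t_i$ increases with $i\in E$. The relations of Lemma 4 are monic, with leading monomials $t_{C\setminus\min C}$ and $\mu c_g^{\operatorname{rk}g-\operatorname{rk}Y}$. Call a monomial *reduced* if none of these divides it.

The reduced monomials span the ℤ-algebra presented by Lemma 4, and this algebra surjects onto $\hat B$. After renaming $t,c$ as $e,x$, reduced monomials satisfy the three conditions above. So there are at most $\dim\hat B\otimes\mathbb Q$ of them. It follows that Lemma 4 presents $\hat B$, and that the reduced monomials form a ℤ-basis.

All monomials in any one relation have the same flat. Hence $\hat B=\bigoplus_X\hat B_X$ as a complex, with $X$ ranging over the flats. Similarly $OS=\bigoplus_XOS_X$. We show by induction on rank that the map $OS_X\to\hat B_X$ given by $a_i\mapsto t_i$ is a quasi-isomorphism.

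**Case 1: $X=\emptyset$ or $X\in\mathcal G\setminus\mathcal H^\circ$.** No member of $\mathcal H^\circ$ lies in $X$, so $\hat B_X=OS_X$.

**Case 2: $X$ has at least two factors $X_j$.** Each generator and each relation with flat inside $X$ belongs to a single factor. So $\hat B_X=\bigotimes\hat B_{X_j}$ and $OS_X=\bigotimes OS_{X_j}$, and the Künneth formula applies.

**Case 3: $X\in\mathcal H^\circ$.** Write $r=\operatorname{rk}X$, $t=t_X$, $c=c_X$, and $\mathfrak n=(t,c)\subset\mathbb Z[t,c]$. The complex $Q_\delta=\mathfrak n/(c^\delta)$ has basis
$$c^i\ \ (1\le i<\delta),\qquad tc^i\ \ (0\le i<\delta).$$
Its cohomology is $\mathbb Z\,tc^{\delta-1}$. The reduced monomials with flat $X$ are the products of a reduced monomial with flat $Y<X$ and a basis element of $Q_{r-\operatorname{rk}Y}$.

Filter $\hat B_X$ by the subcomplexes
$$\Phi_j=\sum_{Y<X,\ \operatorname{rk}Y\le j}\hat B_Y\,\mathfrak n .$$
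Let $\mu$ have flat $Y<X$ of rank $j$. Relation (1) writes $\mu c^{r-j}$ as an $\mathfrak n$-combination of terms $\mu'c^{r-j}$, where $\mu'$ properly divides $\mu$. By induction on the length of $\mu$, we get $\mu c^{r-j}\in\Phi_{j-1}$. The description of the basis now gives
$$\Phi_j/\Phi_{j-1}\cong\bigoplus_{Y<X,\ \operatorname{rk}Y=j}\hat B_Y\otimes Q_{r-j}.$$

For independent $S\subseteq X$ we have $\prod_{i\in S}(t_i-t)=t_S-t\,\partial t_S$. So (1) gives, in $\hat B$,
$$c^{r-j}\omega=tc^{r-j}\,\partial\omega\qquad\text{for }\omega\in OS^j(M|X).\tag{2}$$
Consequently $\psi(\omega)=tc^{r-1-j}\omega$ defines a chain map
$$\psi:(OS^{<r}(M|X),\partial)\to\hat B_X.$$
Filter the source by degree. By the induction hypothesis, $\psi$ is a quasi-isomorphism on graded pieces, so it is a quasi-isomorphism.

The complex $(OS(M|X),\partial)$ is acyclic, because multiplication by any $a_i$ is a contraction. So the source of $\psi$ has homology $\partial OS_X\cong OS_X$. By (2) with $j=r$, we have $\psi(\partial\omega)=\omega$ for $\omega\in OS_X$. This completes the induction.

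For the projective statement, use the derivation $\partial/\partial e_E$ of $\hat B$. It anticommutes with $d$, sends every $t_g$ to 1, and has kernel and image $B$. In weight $n$ we obtain a map of exact sequences from
$$0\to\overline{OS}_n\to OS_n\to\overline{OS}_{n-1}\to0
\qquad\text{to}\qquad 0\to B_n\to\hat B_n\to B_{n-1}\to0 .$$
Induction on $n$ shows that $\overline{OS}\to B$ is a quasi-isomorphism. Finally, a quasi-isomorphism between bounded complexes of free abelian groups is a homotopy equivalence. ∎

## 3. A resolution of the Leray model

In this section we prove the equivalence in Theorem 3. The resolution constructed here is also the source of Koszulness.

Define a quotient algebra of $\Omega\otimes\Lambda$ by
$$T=\bigoplus_{\mu}\mu\otimes\mathbf F(\operatorname{supp}\mu),$$
where $\mu$ runs over the nonzero monomials of $\Omega$. The differential $d$ descends to $T$, because it preserves supports. Let $\kappa$ be the derivation that kills $\Omega$ and sends $m\in N^\vee$ to $\theta_m$. It also descends, because contraction with $u_v$ maps $I_\sigma$ into $I_{\sigma\cup v}$. Give $T$ the differential $d+\kappa$.

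There are dg algebra maps
$$\mathbf F(\Sigma)\xleftarrow{\ \varepsilon\ }T\xrightarrow{\ \pi\ }B(\Sigma),$$
where $\varepsilon$ kills all $e_v,x_v$, and $\pi$ kills all $m,\theta_m$.

**Lemma 5.** The map $\eta$ is a quasi-isomorphism if and only if $\pi$ is.

*Proof.* Give $e_v$ and $x_v$ the same multidegree. The part of $(\Omega,d)$ in a nonzero multidegree $b$ is zero or a tensor product of the acyclic complexes
$$k\,e_vx_v^{b_v-1}\to k\,x_v^{b_v}.$$
Filtering $\ker\varepsilon$ by $\Lambda$-degree therefore shows that $\varepsilon$ is a quasi-isomorphism.

The substitution $s(m)=m-\eta_m$ sends a form $\omega$ to $\sum_\tau\pm e_\tau\otimes\iota_\tau\omega$. Here $\iota_\tau$ contracts with all $u_v$, $v\in\tau$. Since $\iota_\tau I_\emptyset\subseteq I_\tau$ and $(d+\kappa)s(m)=0$, this defines a dg algebra section $s$ of $\varepsilon$. So $s$ is a quasi-isomorphism. Finally, $\pi s=(-1)^p\eta$ on $\mathbf F^p(\Sigma)$. ∎

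Put $\mathbf F(\tau)=0$ when $\tau$ is not a cone. Sorting monomials by their $e$-part gives
$$T=\bigoplus_{\sigma\in\Sigma}e_\sigma K^\sigma,\qquad K^\sigma_p=\bigoplus_{b\ge0}x^b\otimes\mathbf F^p(\sigma\cup\operatorname{supp}b).$$
Each $(K^\sigma,\kappa)$ is a dg algebra and a finite complex of finitely generated $k[x_v]$-modules. It is a module-theoretic relative of the cubical complex of [AP2]. Its zeroth homology is $A_\sigma:=A(\Sigma_\sigma)$, and $B(\Sigma)=\bigoplus e_\sigma A_\sigma$.

**Proposition 6.** Conditions (a) and (b) of Theorem 3 are each equivalent to:

- (c) $H_p(K^\sigma)=0$ for all $p>0$ and all $\sigma$. Equivalently, $(T,\kappa)$ is a resolution of $B(\Sigma)$ by $\Omega$-modules.

*Proof.* Let $J^\sigma=\ker(K^\sigma\to A_\sigma)$. For the fan $\Sigma_\sigma$, the coefficient algebra at $\tau$ is $\mathbf F(\tau\cup\sigma)$. So for this fan
$$\ker\pi=\bigoplus_{\tau\in\Sigma_\sigma}e_\tau J^{\tau\cup\sigma}.$$
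Filtering by $|\tau|$ leaves only the differential $\kappa$.

*(c) ⇒ (a).* All graded pieces are acyclic. Apply Lemma 5.

*(a) ⇒ (c).* Use downward induction on $\sigma$. The pieces with $\tau\not\subseteq\sigma$ are acyclic by induction, and $\ker\pi$ is acyclic by Lemma 5. Hence the subcomplex $\bigoplus_{\tau\subseteq\sigma}e_\tau J^\sigma$ is acyclic.

Suppose $J^\sigma$ has homology, and take the least weight in which it does. In that weight the pieces with $\tau\ne\emptyset$ are acyclic. So the subcomplex has homology, a contradiction.

For the remaining implications we compute local cohomology at $\mathfrak m=(x_v)$, following Hochster and Yanagawa [Y]. Let $b$ be a multidegree with negative support $\rho$ and positive support $\rho^+$. In multidegree $b$, the Čech complex of $K_p^\sigma$ is
$$\bigoplus_{\tau\supseteq\rho}\mathbf F^p(\tau\cup\rho^+\cup\sigma),$$
graded by $|\tau|$. If some ray lies in $(\rho^+\cup\sigma)\setminus\rho$, this is the cone of an isomorphism. Therefore
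$$H^q_{\mathfrak m}(K^\sigma_p)=\bigoplus_{b\le0,\ \operatorname{supp}b\supseteq\sigma}H_c^{p,q}(\operatorname{supp}b).\tag{3}$$
The summand indexed by $b$ has weight $p+\sum b_v\le p-|\sigma|$.

*(b) ⇒ (c).* By (3), $\operatorname{depth}K_p^\sigma\ge p$. The algebra $A_\sigma$ is finite-dimensional, since the generators of each cone are linearly independent. The homology of $K^\sigma$ is a finitely generated $A_\sigma$-module, so it has finite length.

The acyclicity lemma [PS, Lemme I.1.8] says that a finite complex of finitely generated modules with $\operatorname{depth}K_p\ge p$ and homology of finite length has $H_p=0$ for $p>0$. This gives (c).

*(c) ⇒ (b).* Suppose (b) fails. Choose a maximal cone $\sigma$ at which it fails. Then choose $(p,q)$ with $H_c^{p,q}(\sigma)\neq0$ and $q-p<0$ minimal. Consider the weight-preserving spectral sequence
$$E_1^{-p',q'}=H^{q'}_{\mathfrak m}(K_{p'}^\sigma)\Longrightarrow H_{\mathfrak m}^{q'-p'}(A_\sigma).$$
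By (3), $E_1^{-p,q}$ is nonzero in weight $p-|\sigma|$. By our choices, all terms of smaller total degree vanish, so no differential enters it. Outgoing differentials land in columns with $p'<p$, where all weights are at most $p'-|\sigma|$. So this part survives in negative total degree, which is impossible. ∎

It remains to see that (b) depends only on the support. The ideal $I_\sigma$ depends only on the germ of $|\Sigma|$ at a relative interior point $w$ of $\sigma$, because that germ determines the maximal linear spans of the cones through $w$. Hence $\mathbf F^p$ is a constructible sheaf depending only on $|\Sigma|$.

The complex defining $H^{p,q}_c(\sigma)$ computes the compactly supported cohomology of this sheaf on the tangent cone at $w$, using the cells $\tau+\mathbb R\sigma$. So (b) depends only on $|\Sigma|$.

## 4. Fans supported on a Bergman fan

Let $w\in\operatorname{trop}(M)$ have upper level sets $\emptyset=F_0\subsetneq\dots\subsetneq F_n=E$. Put
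$$M_w=\bigoplus_i(M|F_i)/F_{i-1}.$$
This is a loopless matroid on $E$, and the tangent cone at $w$ is $\operatorname{trop}(M_w)$ [AK]. We also use that the minimum of $w$ on any circuit of $M$ is attained at least twice.

Order $E$, with least element $0$, and put $\xi_i=a_i-a_0$. The monomials $\xi_S$, for $S\subseteq E\setminus0$, form a basis of $\Lambda$. Order them lexicographically, with $\xi_i$ increasing in $i$. A set is *nbc* if it contains no broken circuit $C\setminus\min C$.

The next lemma is essentially due to Zharkov [Z]. We include a proof to cover all coefficient fields.

**Lemma 7.** Let $|\Sigma|=\operatorname{trop}(M)$, and let $w$ lie in the relative interior of $\sigma$. Then $\mathbf F(\sigma)=\overline{OS}(M_w)\otimes k$. A monomial $\xi_S$ is a leading monomial of $I_\sigma$ exactly when $S$ is not nbc in $M_w$.

*Proof.* We may compute $I_\sigma$ at the origin of the fine fan of $M_w$. On the span of any cone of that fan, each circuit $C$ of $M_w$ has two elements with equal coordinates. So $\partial a_C\in I_\sigma$, and its leading monomial is $\xi_{C\setminus\min C}$.

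It remains to show that the nbc monomials are independent modulo $I_\sigma$. An nbc set contains the least element of its closure. Given an nbc set $S=\{s_1>\dots>s_p\}$ avoiding $0$, let $G_j=\operatorname{cl}(s_1,\dots,s_j)$, so that $s_j=\min G_j$.

Evaluate $\xi_{S'}$ on the indicator vectors of $G_1,\dots,G_p$. The value is $\pm1$ if $S'$ is a transversal of the sets $G_j\setminus G_{j-1}$, and zero otherwise. An nbc transversal contains each $\min G_j$, so it equals $S$. This proves independence. ∎

The same proof works over ℤ. Thus $\mathbf F^p$ is obtained from the free integral coefficient system by tensoring with $k$.

Let $\ell=\operatorname{rk}M-1$. Jell, Rau and Shaw [JRS, §5] prove integral Poincaré duality for tropical manifolds. In particular,
$$H^{BM}_{p,q}(\operatorname{trop}M_w;\mathbb Z)\cong H^{\ell-p,\ell-q}(\operatorname{trop}M_w;\mathbb Z).$$
The right side vanishes for $q\ne\ell$, since a fan is the open star of its origin. By universal coefficients, $H_c^{p,q}(\sigma)=0$ for $q\ne\ell$ over every field. Also $\mathbf F^p=0$ for $p>\ell$.

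So (b) holds. Proposition 6 now gives the first assertion of Theorem 2.

## 5. Koszulness

Fix an ordered basis of each $\Lambda^p$. For a basis element $\xi$ put
$$\Delta_\xi=\{\sigma\in\Sigma:\ \xi\text{ is not the leading term of an element of }I_\sigma\}.$$
Since $I_\sigma$ grows with $\sigma$, this is a subcomplex of $\Sigma$, possibly void. A subcomplex is *induced* if it contains every cone whose rays it contains. Call $\Sigma$ *tame* if the bases can be chosen so that every non-void $\Delta_\xi$ is induced.

**Proposition 8.** If $\Sigma$ is flag, tame and satisfies (b), then $B=B(\Sigma)$ has a linear free resolution over $\Omega$, and $B$ is Koszul.

*Proof.* Call an $\Omega$-module *$p$-linear* if its $\operatorname{Tor}_i^\Omega(k,-)$ has weight $i+p$ for all $i$.

*Step 1: $\Omega/(W)$ is 0-linear for every set $W$ of variables.* This is the Koszul filtration argument of [CTV]. By flagness, $\Omega$ has quadratic monomial relations. So for a variable $y\notin W$ we have $(W):y=(W')$, where $W'$ consists of $W$ and the variables annihilating $y$. This gives an exact sequence
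$$0\to\Omega/(W')(-1)\to\Omega/(W)\to\Omega/(W,y)\to0.$$
The claim follows by induction on $i$ and then on $|W|$. Taking all the variables shows that $\Omega$ is Koszul.

*Step 2: $T_p=\bigoplus_\mu\mu\otimes\mathbf F^p(\operatorname{supp}\mu)$ is $p$-linear.* Filter $T_p$ by the submodules generated by initial segments of the basis of $\Lambda^p$. In the quotient belonging to $\xi$, the component at $\mu$ is spanned by $\mu\otimes\xi$. It is nonzero exactly when $\operatorname{supp}\mu\in\Delta_\xi$.

By tameness, this quotient is either zero or
$$\big(\Omega/(e_v,x_v:\ v\notin\Delta_\xi)\big)(-p).$$
It is $p$-linear by Step 1. Extensions of $p$-linear modules are $p$-linear.

*Step 3: $B$ is 0-linear.* By Proposition 6, $(T_\bullet,\kappa)$ resolves $B$. So $\operatorname{Tor}^\Omega_i(k,B)$ is filtered by subquotients of the groups $\operatorname{Tor}^\Omega_{i-p}(k,T_p)$. All of these have weight $i$.

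*Step 4: $B$ is Koszul.* Each $\operatorname{Tor}^\Omega_j(k,B)$ lies in a single weight, so it is a trivial $B$-module. The change-of-rings spectral sequence is therefore
$$E^2_{ij}=\operatorname{Tor}_i^B(k,k)\otimes\operatorname{Tor}_j^\Omega(k,B)\Longrightarrow\operatorname{Tor}^\Omega_{i+j}(k,k).$$
Suppose $i$ is least such that $\operatorname{Tor}_i^B(k,k)$ has a nonzero part of weight greater than $i$. The differentials leaving $E_{i0}$ have targets of weight $i-1$, so this part survives. That contradicts the Koszulness of $\Omega$. ∎

We now verify tameness in three situations.

**Lemma 9.** The barycentric subdivision of any unimodular fan is tame. Any unimodular subdivision of a tame fan is tame.

*Proof.* For a subdivision $\Sigma'$, the complex $\Delta_\xi(\Sigma')$ consists of the cones lying in $|\Delta_\xi(\Sigma)|$. Every subcomplex becomes induced after barycentric subdivision, which proves the first claim.

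An induced subcomplex meets each cone of $\Sigma$ in a face, hence in a convex set. So it remains induced in any subdivision. ∎

**Lemma 10.** The fine fan of any matroid is tame.

*Proof.* Use the basis $\xi_S$. Suppose $\Delta_{\xi_S}$ is non-void and contains the rays $F_1\subsetneq\dots\subsetneq F_{n-1}$ of a cone $\sigma$. By Lemma 7, $S$ is nbc in $M$ and in each $M|F_i\oplus M/F_i$.

Let $w$ be interior to $\sigma$. Every circuit of $M_w$ is a circuit of some $(M|F_i)/F_{i-1}$, hence of $M/F_{i-1}$. So $S$ is nbc in $M_w$, and $\sigma\in\Delta_{\xi_S}$. ∎

**Lemma 11.** If $M$ is supersolvable, every unimodular fan on $\operatorname{trop}(M)$ is tame.

*Proof.* Let $\emptyset=X_0<X_1<\dots<X_r=E$ be a maximal chain of modular flats. Put $E_i=X_i\setminus X_{i-1}$, and order $E$ so that $E_1<E_2<\cdots$. For distinct $a,b\in E_i$, modularity gives a unique $f(a,b)\in X_{i-1}$ such that $\{a,b,f(a,b)\}$ is a circuit.

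If $\Delta_{\xi_S}$ is non-void, then $S$ is nbc in $M$, so it meets each $E_i$ at most once. For such $S$ and $w\in\operatorname{trop}(M)$, we claim that $S$ is nbc in $M_w$ if and only if, for all $i$ and all $a\in S\cap E_i$,
$$w_a\ge w_b\quad(b\in E_i),\qquad\qquad w_{f(a,b)}=w_b\quad(b\in E_i,\ b<a).\tag{4}$$
These conditions define a convex cone. So the claim implies that $\Delta_{\xi_S}$ is induced in every fan on $\operatorname{trop}(M)$.

*Necessity.* Write $f=f(a,b)$. If exactly two of $a,b,f$ attain the minimum of $w$ on this circuit, then those two are parallel in $M_w$.

If $w_b>w_a$, then $w_f=w_a$, so $a$ is parallel to $f<a$. If $b<a$, $w_b\le w_a$ and $w_f\ne w_b$, then $w_a=w_b<w_f$, so $a$ is parallel to $b$. In either case $\{a\}$ is a broken circuit of $M_w$.

*Sufficiency.* Assume (4), and suppose $C$ is a circuit of $M_w$ with $C\setminus\min C\subseteq S$. Let $a=\max C$, so that $a\in S\cap E_i$ for some $i$. Put $F=\{j:w_j>w_a\}$. Then $C\subseteq X_i$ is a circuit of $M/F$, and $w$ is constant on $C$.

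Since $X_i$ is modular, $C$ is also a circuit of $M/(F\cap X_i)$. By (4), $F\cap X_i\subseteq X_{i-1}$. Hence $C\cup F'$ is a circuit of $M$ for some $F'\subseteq F\cap X_{i-1}$.

As $X_{i-1}$ is a flat, this circuit has a second element $b\in E_i$. Then $b\in C\setminus S$, so $b=\min C$. It follows that $C\subseteq E_i$, and therefore $C=\{b,a\}$.

Thus $f(a,b)$ lies in $\operatorname{cl}(F'\cup b)\cap X_{i-1}$. This intersection equals $\operatorname{cl}(F')$, by the exchange axiom and $b\notin X_{i-1}$. So $f(a,b)\in F$, and $w_{f(a,b)}>w_a=w_b$. This contradicts (4). ∎

**Completion of Theorems 2 and 3.** Barycentric subdivisions are flag and unimodular, and (b) depends only on the support. So Proposition 8 and Lemma 9 give the last assertion of Theorem 3.

In Theorem 2, condition (b) holds by Section 4, and $\Sigma$ is tame by Lemmas 9–11. So flagness implies Koszulness, which implies quadraticity. If $B(\Sigma)$ is quadratic, so is its quotient by all the $x_v$. That quotient is the exterior face ring of $\Sigma$, so $\Sigma$ is flag. ∎

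### Two consequences

**Corollary 12.** Whenever Theorem 2 or 3 gives a Koszul model, the Chow ring $A(\Sigma)$ is Koszul. In particular, the Coron–Ferroni–Li conjecture for flag building sets holds for all supersolvable matroids.

*Proof.* Killing the $e_v$ makes $A$ an algebra retract of $B$. So $\operatorname{Tor}^A(k,k)$ is a summand of $\operatorname{Tor}^B(k,k)$.

If a building set omits $E$, its Chow ring is the tensor product of the Chow rings of the factors of $E$. These factors inherit flagness and supersolvability. ∎

This recovers by a single argument the Koszulness theorems of [D] and [C2], and that of [MM] for maximal building sets. It does not recover the quadratic Gröbner bases of [D, C2].

Let $B^!$ be the quadratic dual of $B$, with the usual sign rule and the differential dual to $d$. Let $B(s,z)$ be the Hilbert series in which $s$ counts the $x$'s and $z$ counts the $e$'s.

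**Corollary 13.** Let $M$ be any matroid as above, and let $B$ be the Leray model of its fine fan over $k$. Then there is an isomorphism of algebras
$$\operatorname{Ext}_{\overline{OS}(M)\otimes k}(k,k)\cong H(B^!).$$
The weight-$j$ part of $\operatorname{Ext}^i$ has dimension at most the coefficient of $s^{j-i}z^i$ in $1/B(-s,-z)$.

*Proof.* The quasi-isomorphism $\eta$ induces a quasi-isomorphism of dual bar constructions. The dual bar construction of $B$ projects onto $B^!$ as a dg algebra. By Koszulness, this projection is a quasi-isomorphism for the bar differential alone. Each weight is finite-dimensional, so it is also one for the total differential.

Comparing degrees, the stated part of $\operatorname{Ext}$ is a subquotient of the part of $B^!$ with $x$-degree $j-i$ and $e$-degree $i$. By Koszulness, $B^!$ has Hilbert series $1/B(-s,-z)$. ∎

## 6. Flagness alone is not enough

**Proposition 14.** Let $M=U_{4,5}$ on $\{0,1,2,3,4\}$. Let $\mathcal G$ consist of the atoms and $12,\ 34,\ 012,\ 034,\ E$. Then $\Sigma_{\mathcal G}$ is flag, but $B(\Sigma_{\mathcal G})$ is not Koszul over any field.

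*Proof.* Let $i\in\{1,2\}$ and $j\in\{3,4\}$. The maximal pairwise nested sets of rays are
$$\{0,i,j\},\ \{12,i,j\},\ \{34,i,j\},\ \{0,i,012\},\ \{12,i,012\},\ \{0,j,034\},\ \{34,j,034\}.$$
All are nested, so the fan is flag.

The Chow ring $A_g$ of the star of a ray $g$ is the tensor product of the Chow rings of $M|g$ and $M/g$, with their induced building sets [BDF, §4.1]. The monomial basis recalled in Section 2 gives the Hilbert functions
$$A:(1,5,5,1),\qquad A_0:(1,3,1),\qquad A_{12},A_{34}:(1,2,1).$$

The rays not adjacent to the ray $0$ are $12$ and $34$. So $A_0=A/J$ with $J=(x_{12},x_{34})$. The ideal $J$ has dimensions $2,4,1$ in weights $1,2,3$. Comparing dimensions gives an exact sequence
$$0\to k(-3)\to A_{12}(-1)\oplus A_{34}(-1)\to J\to0 .$$
Hence $\operatorname{Tor}_2^A(A_0,k)=\operatorname{Tor}_1^A(J,k)$ is nonzero in weight 3.

The trivial extension $A'=A\oplus e_0A_0$ is an algebra retract of $B$. Gulliksen's formula [G] for weight-graded Poincaré series reads
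$$P^{A'}_k(z)=\frac{P^A_k(z)}{1-zP^A_{e_0A_0}(z)}.$$
It shows that $\operatorname{Tor}_3^{A'}(k,k)$ is nonzero in weight 4. So neither $A'$ nor $B$ is Koszul. ∎

This example concerns the Leray model. It does not decide the conjecture of [CFL] for Chow rings of general matroids.
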